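\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\medskip\textit{#1} --- }
\newcommand{\qed}{\hfill$\square$}

\title{Complete Solution of Bogoliubov Equation and Stability Criterion for Periodic States in Integrable Spinor BECs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\noindent{\small KEYWORDS: matrix nonlinear Schr\"odinger equation, spinor Bose-Einstein condensate, Bogoliubov equation, completeness of squared eigenfunctions, dynamical instability.}

\medskip
The matrix nonlinear Schr\"odinger equation (MNLSE) \cite{TW}
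\begin{equation}
\ii\partial_tQ=-(\partial_x^2+\mu)Q+2\kappa QQ^\dagger Q \label{mnlse}
\end{equation}
is a multicomponent extension of the equation solved by Zakharov and Shabat \cite{ZS}. Here $Q$ is a $p\times q$ matrix, $\mu$ is a real chemical potential, and $\kappa=+1$ ($-1$) describes repulsive (attractive) bosons. The case $p=1$ is the vector, or Manakov, equation. The integrable spin-$n$ Bose-Einstein condensate (BEC) \cite{IMW,GKV} is a reduction of the case $p=q=2^n$ \cite{KS,Takahashi}. Using this reduction, Takahashi \cite{Takahashi} showed that products of two Jost functions solve the Bogoliubov equation when $Q$ is symmetric or antisymmetric. A local construction of such squared solutions for general $Q$ is given in Ref.~\cite{DLS}.

These constructions do not say whether all excitations are obtained. Completeness is known for decaying backgrounds \cite{Kaup,Yang,Gerdjikov}. For asymptotically constant backgrounds it is known in the scalar case \cite{CCH} and, very recently, for spin 1 \cite{GI}. For periodic states it has been checked case by case for $2\times2$ Lax pairs \cite{UD}, and the stability of the scalar elliptic solutions is understood in this way \cite{IL,BDN,DS,DU}. For two components, the stability of plane waves has been classified \cite{FMMW,DLS}.

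In this note we prove three results which, to our knowledge, are new. They hold for every matrix size, every integer spin, and both signs of $\kappa$. (i) Squared solutions solve the $L^2$ initial value problem of the Bogoliubov equation on any background with bounded derivatives. No boundary condition is imposed on the background. (ii) For any stationary state, every solution with a given energy, bounded or not, follows from one residue formula. (iii) A periodic stationary state is stable if and only if the Floquet exponents of its Lax operator do not cross, in a sense made precise below, for non-real values of the spectral parameter. It follows from (iii) that all nonzero periodic states of the attractive systems are unstable, and so are all genuinely multicomponent periodic states of the repulsive vector equation. On the other hand, two superposed soliton lattices in a repulsive spin-$n$ BEC are stable exactly when their Lax spectra are nested.

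\head{Bogoliubov equation and squared solutions}
Let $N=p+q$, and let subscripts $x,t$ denote derivatives. Equation (\ref{mnlse}) is the compatibility condition of $\Psi_x=A\Psi$ and $\Psi_t=B\Psi$, where
\begin{gather}
A=-\ii\lambda J+P,\qquad B=2\lambda A+\ii J\bigl(P_x-P^2+\tfrac{\mu}{2}\bigr),\\
J=\begin{pmatrix}1_p&0\\0&-1_q\end{pmatrix},\qquad P=\begin{pmatrix}0&Q\\ \kappa Q^\dagger&0\end{pmatrix}.
\end{gather}
We write $X^\parallel$ and $X^\perp$ for the block diagonal and block off-diagonal parts of a matrix $X$. The Bogoliubov wavefunctions $(U,V)=(\delta Q,-\delta Q^\dagger)$, regarded as independent, obey
\begin{equation}
W_t=\cL W:=\ii J\bigl[W_{xx}+\mu W-2(P^2W+PWP+WP^2)\bigr],\qquad W=\begin{pmatrix}0&U\\-\kappa V&0\end{pmatrix}. \label{bog}
\end{equation}

To include reductions, we follow Ref.~\cite{FK} and fix a complex Lie algebra $\g\subset gl(N)$ which is closed under $\dagger$ and contains $J$ and all values of $P$. It splits into the eigenspaces $\g_s$ $(s=0,\pm1)$ of $\ad J$ with eigenvalues $2s$. The function $W$ takes values in $\g^\perp=\g_1\oplus\g_{-1}$, and $r=\dim\g_{\pm1}$ is the number of components of the condensate. For the full MNLSE, $\g=gl(N)$ and $r=pq$. For spin $n$, take anticommuting Hermitian matrices $\gamma_0,\dots,\gamma_{2n}$ of size $2^n$ with $\gamma_a^2=1$, and put $\tau_m=(\gamma_{2m-1}+\ii\gamma_{2m})/2$. The mapping of Ref.~\cite{Takahashi} then reads
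\begin{equation}
Q=2^{-n/2}\Bigl[\psi_0\gamma_0+\sqrt2\sum_{m=1}^n\bigl((-1)^m\psi_m\tau_m+\psi_{-m}\tau_m^\dagger\bigr)\Bigr], \label{map}
\end{equation}
where $\psi_m$ is the component with magnetic quantum number $m$. In this case $\g\simeq so(2n+3)$ is spanned by $J$, $\sigma_x\otimes\gamma_a$, $\sigma_y\otimes\gamma_a$ and $1\otimes[\gamma_a,\gamma_b]$, and $r=2n+1$.

Since $JP=[J,P]/2$ and $JP^2=[JP,P]/2$, both $A$ and $B$ lie in $\g$. The orthogonal projection onto $\g$ commutes with $\ad X$ for $X\in\g$, because $\g^\dagger=\g$. It also commutes with $\cL$, because $2(P^2W+PWP+WP^2)=3J[JP^2,W]-[P,[P,W]]$.

We will use the following identity. For any smooth matrix function $\Phi(x)$,
\begin{equation}
\cL(J\Phi^\perp)=J[B,\Phi]^\perp+\ii\bigl(G_x+[A,G]\bigr)^\perp,\qquad G:=\Phi_x-[A,\Phi]. \label{key}
\end{equation}
Indeed, with $D=\Phi^\parallel$ and $F=\Phi^\perp$, the definitions give
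\begin{gather*}
D_x=[P,F]+G^\parallel,\qquad 2\lambda F=\ii J\bigl(F_x-[P,D]-G^\perp\bigr),\\
[B,\Phi]^\perp=2\lambda(F_x-G^\perp)+\ii J\bigl([P_x,D]-P^2F-FP^2+\mu F\bigr).
\end{gather*}
Eliminating $2\lambda F_x$ from the last relation by means of the first two yields Eq.~(\ref{key}). We call a solution of $\Phi_x=[A,\Phi]$, $\Phi_t=[B,\Phi]$ a \emph{squared solution}. The case $G=0$ of Eq.~(\ref{key}) is the known fact \cite{Takahashi,DLS} that $J\Phi^\perp$ then solves Eq.~(\ref{bog}).

\head{Weyl solutions}
A general background has no Jost functions, so we use solutions which decay on a half-line. Such Weyl solutions are standard \cite{FKRS,Klaus}; we derive the estimates that we need. Assume that $Q$ is a smooth solution of Eq.~(\ref{mnlse}), and that $Q$ and each of its derivatives are bounded on $\mathbb{R}\times[0,t_0]$. Put $M=\sup\|P\|$, fix $\eta>2M$, and let $|\im\lambda|\ge\eta$. In this section and the next, $O(\lambda^{-k})$ denotes a function analytic in these two half-planes which obeys the indicated bound uniformly in $x,t$, together with each $x,t$-derivative.

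On bounded off-diagonal functions, and also on $L^2$, the operator $R_\lambda=(\partial_x+2\ii\lambda J)^{-1}$ has norm at most $1/(2|\im\lambda|)$. Hence $E\mapsto R_\lambda(P-EPE)$ maps the ball $\sup\|E\|\le1/2$ into itself with Lipschitz constant at most $1/4$. Its fixed point is analytic in $\lambda$ and solves
\begin{equation}
E_x+2\ii\lambda JE=P-EPE. \label{ric}
\end{equation}
The implicit function theorem, applied to the smooth family $P(\cdot+a,t)$, shows that each derivative of $E$ is bounded uniformly in $\lambda$. Iterating Eq.~(\ref{ric}), we get
\begin{equation}
E=-\frac{\ii JP}{2\lambda}+\frac{P_x}{4\lambda^2}+O(\lambda^{-3}).
\end{equation}
The gauge transformation $S=1+E$ makes both Lax matrices block diagonal:
\begin{align}
\hat A&:=S^{-1}(AS-S_x)=-\ii\lambda J+PE,\label{Ahat}\\
\hat B&:=S^{-1}(BS-S_t)=-\ii J\bigl(2\lambda^2-\tfrac\mu2\bigr)+\frac{[P,P_x]}{2\lambda}+O(\lambda^{-2}).\label{Bhat}
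\end{align}
The first line is Eq.~(\ref{ric}). For the second, the compatibility condition gives $\hat B^\perp=R_\lambda[PE,\hat B^\perp]$, so $\hat B^\perp=0$. Then $\hat B=B^\parallel+B^\perp E$, which gives the expansion. We thus have a fundamental solution
\begin{equation}
\Psi=S\,\ee^{-\ii(\lambda x+2\lambda^2t)J}Z,\qquad Z_x=PEZ,\quad Z_t=O(1)Z,\quad Z(0,0)=1, \label{Psi}
\end{equation}
with block diagonal $Z$. The matrix $Z(x,t)Z(y,0)^{-1}$ and its inverse are bounded by $c\,\ee^{M|x-y|/2}$. Here and below, $c$ denotes constants independent of $\lambda$.

\head{Initial value problem}
For an initial perturbation $W_0$, put $H(y)=\Psi(y,0)^{-1}W_0(y)\Psi(y,0)$. Let $H^>$ retain only the lower left block of $H$ if $\im\lambda>0$, and only the upper right block if $\im\lambda<0$. Put $H^<=H^\perp-H^>$ and
\begin{equation}
Y(x,t)=\Psi(x,t)\Bigl[\int_{-\infty}^xH^>\dd y-\int_x^\infty H^<\dd y\Bigr]\Psi(x,t)^{-1}. \label{Y}
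\end{equation}
Let $\Gamma$ be the boundary of the strip $|\im\lambda|<\eta$, oriented counterclockwise.

\medskip\noindent\textbf{Theorem 1.} \textit{For every $W_0\in L^2(\mathbb{R};\g^\perp)$, the solution of Eq.~(\ref{bog}) with $W(0)=W_0$ is}
\begin{equation}
W(t)=\lim_{\delta\to+0}W_\delta(t),\qquad W_\delta:=\frac1\pi\int_\Gamma\ee^{-\delta\lambda^2}JY^\perp\,\dd\lambda, \label{thm1}
\end{equation}
\textit{with convergence in $L^2$, uniformly on $[0,t_0]$. If $W_0$ has compact support, $Y$ can be replaced by the squared solution $\Phi=\Psi\bigl[\int_{\mathbb{R}}H^>\dd y\bigr]\Psi^{-1}$, with convergence in $L^2$ on bounded intervals. In both formulas the integrand can be projected onto $\g$.}

\medskip\noindent\textit{Proof.} The operator $\cL$ differs from the skew-adjoint operator $K=\ii J(\partial_x^2-1)$ by a bounded multiplication. Therefore Eq.~(\ref{bog}) has a bounded propagator $\mathcal{U}(t,t')$ on $L^2$, which commutes with the projection onto $\g$. It suffices to treat $\g=gl(N)$.

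On $\Gamma$, the kernel in Eq.~(\ref{Y}) is bounded by $c\,\ee^{c|\lambda|}\ee^{-(2\eta-M)|x-y|}$. Thus $W_0\mapsto W_\delta(t)$ is bounded on $L^2$ for each $\delta>0$. We first show that, for $\delta\le1$,
\begin{equation}
\|W_\delta(t)-\mathcal{U}(t,0)W_\delta(0)\|\le c\sqrt\delta\,\|W_0\|. \label{err}
\end{equation}
By density we may take $W_0$ smooth with compact support, and then differentiate under the integral. We have $Y_t=[B,Y]$ and $Y_x-[A,Y]=G_1-G_2$, where
\[
G_1=\Psi(x,t)H(x)\Psi(x,t)^{-1},\qquad G_2=\Psi(x,t)H(x)^\parallel\Psi(x,t)^{-1}.
\]
By Eq.~(\ref{key}), $(\partial_t-\cL)(JY^\perp)=-\ii(G_x+[A,G])^\perp$ with $G=G_1-G_2$.

The transfer matrix $\Psi(x,t)\Psi(y,0)^{-1}$ solves the Lax equations with a $\lambda$-independent initial value, so it is entire in $\lambda$. In the strip $|\im\lambda|\le\eta$, the Hermitian parts of $A$ and $B$ are bounded by $c(1+|\lambda|)$. For bounded $|x-y|$, the transfer matrix, its inverse and their first derivatives are therefore bounded there by $c\,\ee^{c|\lambda|}$. By Cauchy's theorem, $G_1$ contributes nothing to the integral over $\Gamma$.

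Next, $(S^{-1}W_0S)^\parallel=O(\lambda^{-1})W_0$, where $O(\cdot)$ stands for a linear map on matrices. The exponential in Eq.~(\ref{Psi}) commutes with block diagonal matrices. Hence $G_2=S\Theta S^{-1}$ with a block diagonal $\Theta=O(\lambda^{-1})W_0$, and
\[
G_2^\perp=O(\lambda^{-2})W_0,\qquad [A,G_2]=S[PE,\Theta]S^{-1}+[E_xS^{-1},G_2]=O(\lambda^{-2})W_0 .
\]
For any $a=O(\lambda^{-2})$, closing each line of $\Gamma$ in its own half-plane gives $\int_\Gamma a\,\dd\lambda=0$. Since $|\ee^{-\delta\lambda^2}-1|\le c\min(1,\delta|\lambda|^2)$ on $\Gamma$, it follows that
\begin{equation}
\Bigl\|\int_\Gamma\ee^{-\delta\lambda^2}a\,\dd\lambda\Bigr\|\le c\sqrt\delta. \label{sq}
\end{equation}
Thus $f:=(\partial_t-\cL)W_\delta$ has the form $a_\delta W_0+(b_\delta W_0)_x$, where $a_\delta$, $b_\delta$ and their time derivatives are bounded by $c\sqrt\delta$. The $L^2$ norms of $K^{-1}f$ and $K^{-1}f_t$ are then at most $c\sqrt\delta\|W_0\|$. Duhamel's formula applied to
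\[
(\partial_t-\cL)(W_\delta+K^{-1}f)=K^{-1}f_t-(\cL-K)K^{-1}f
\]
proves Eq.~(\ref{err}).

We now show that $W_\delta(0)\to W_0$. At $t=0$, the off-diagonal matrix $\hat Y=S^{-1}YS$ satisfies
\[
\hat Y=R_\lambda\bigl((S^{-1}W_0S)^\perp+[PE,\hat Y]\bigr).
\]
Moreover $(S^{-1}W_0S)^\perp=W_0+O(\lambda^{-2})W_0$ and $Y^\perp=\hat Y+O(\lambda^{-2})\hat Y$. The analytic $L^2$-valued function $Y_1=Y^\perp-R_\lambda W_0$ therefore obeys
\[
\|Y_1\|\le c|\lambda|^{-1}\|R_\lambda W_0\|+c|\lambda|^{-2}\|W_0\|.
\]
By Plancherel's theorem, the integral of $\|R_\lambda W_0\|^2$ over the line $\im\lambda=h$ is $\pi\|W_0\|^2/(4|h|)$. By the Schwarz inequality, the integral of $\|Y_1\|$ over this line is at most $c\|W_0\|/|h|$. Moving the lines to $h=\pm\infty$ gives $\int_\Gamma Y_1\dd\lambda=0$. By dominated convergence, the contribution of $Y_1$ to $W_\delta(0)$ tends to zero. The remaining term is a single residue in Fourier space:
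\[
\frac1\pi\int_\Gamma\ee^{-\delta\lambda^2}JR_\lambda W_0\,\dd\lambda=\ee^{\delta\partial_x^2/4}W_0\longrightarrow W_0 .
\]
Together with Eq.~(\ref{err}), this proves Eq.~(\ref{thm1}).

Finally, let $W_0$ have compact support and let $x$ be bounded. In $\Phi-Y=\Psi\bigl[\int_x^\infty(H-H^\parallel)\dd y\bigr]\Psi^{-1}$, the term with $H$ is entire and drops out as $G_1$ did. The off-diagonal part of the term with $H^\parallel$ is analytic and bounded by $c|\lambda|^{-2}$, so Eq.~(\ref{sq}) applies to it. \qed

\head{Stationary states}
From now on $P$ does not depend on $t$. Putting $W=\ee^{-\ii\epsilon t}w(x)$ gives the ordinary differential equation
\begin{equation}
\ii\cL w=\epsilon w, \label{stat}
\end{equation}
which has $4r$ independent solutions. Let $T(x,\lambda)$ solve $T_x=AT$, $T(0)=1$. The compatibility condition is now $B(x)=TB(0)T^{-1}$. Define
\begin{equation}
\cB(\lambda)=\ii\ad B(0,\lambda)\big|_\g,\qquad \Delta(\lambda,\epsilon)=\det(\cB(\lambda)-\epsilon).
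\end{equation}
A squared solution of energy $\epsilon$ is $\ee^{-\ii\epsilon t}TXT^{-1}$ with $\cB(\lambda)X=\epsilon X$.

\medskip\noindent\textbf{Theorem 2.} \textit{Let $P$ be any stationary solution on an interval containing $0$, and let $\epsilon\ne0$. Then $\Delta$ has degree $4r$ in $\lambda$, and every solution of Eq.~(\ref{stat}) is given by}
\begin{gather}
w(x)=\frac1{2\pi\ii}\oint J\bigl(T\,\Xi\,T^{-1}\bigr)^\perp\dd\lambda, \label{res}\\
(\cB(\lambda)-\epsilon)\,\Xi(\lambda)=\bigl[4\lambda w+2\ii J(w_x-Pw-wP)\bigr]_{x=0}, \label{Xi}
\end{gather}
\textit{where the contour encloses all roots of $\Delta$. If the roots are simple, the squared solutions at these roots give a basis of solutions. If $P$ is bounded on $\mathbb{R}$, then Eq.~(\ref{stat}) has a nonzero bounded solution if and only if there is a nonzero bounded squared solution of energy $\epsilon$.}

\medskip
The last assertion holds also when $\Delta$ has multiple roots. For fixed $w(0)$ and $w_x(0)$, the solution is entire in $\epsilon$. Hence all zero-energy solutions are obtained from Eqs.~(\ref{res}) and (\ref{Xi}) in the limit $\epsilon\to0$.

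\medskip\noindent\textit{Proof.} Let $\mathcal{N}$ act as $1$ on $\g_0$ and as $\lambda$ on $\g^\perp$. As $\lambda\to\infty$,
\begin{equation}
\cB-\epsilon=\mathcal{N}\bigl(\cB_\infty+O(\lambda^{-1})\bigr)\mathcal{N}, \label{scale}
\end{equation}
where, for $D\in\g_0$ and $F\in\g^\perp$,
\[
\cB_\infty(D+F)=J[P^2,D]-\epsilon D+2\ii[P,D+F]+4JF .
\]
The off-diagonal part vanishes for $F=-\frac{\ii}{2}J[P,D]$. Then $2\ii[P,F]=-J[P^2,D]$, so the diagonal part is $-\epsilon D$. The Schur complement is thus $-\epsilon$, and the leading term of $\Delta$ is a nonzero constant times $\epsilon^{\dim\g_0}\lambda^{4r}$.

Let $\mathcal{R}$ be the space of rational $\g$-valued functions $\Xi=\Xi_0/\lambda+\Xi_1/\lambda^2+\cdots$ for which $(\cB-\epsilon)\Xi$ is a polynomial. For $\Xi\in\mathcal{R}$, put $\Phi=T\Xi T^{-1}$ and define $w$ by Eq.~(\ref{res}). Since $\ii[B,\Phi]-\epsilon\Phi$ is entire, Eq.~(\ref{key}) shows that $w$ solves Eq.~(\ref{stat}). At $x=0$,
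\[
w=J\Xi_0^\perp,\qquad w_x=-2\ii\,\Xi_1^\perp+J[P,\Xi_0^\parallel].
\]
The polynomial $(\cB-\epsilon)\Xi$ equals $4\lambda J\Xi_0^\perp+4J\Xi_1^\perp+2\ii[P,\Xi_0]$, which is the right-hand side of Eq.~(\ref{Xi}). Hence $\Xi\mapsto w$ is injective.

Conversely, given a solution $w$, define $\Xi$ by Eq.~(\ref{Xi}). The function $(\cB-\epsilon)(\Xi-Jw(0)/\lambda)$ has diagonal part $O(\lambda^{-1})$ and off-diagonal part $O(1)$. By Eq.~(\ref{scale}), $\Xi=O(\lambda^{-1})$, so $\Xi\in\mathcal{R}$. The solution which it generates satisfies the same Eq.~(\ref{Xi}), and so has the same Cauchy data as $w$. Thus $\Xi\mapsto w$ is bijective.

The map $\Xi\mapsto\lambda\Xi-\Xi_0$ preserves $\mathcal{R}$. It induces an operator $\Lambda$ on the solutions, which is a version of the usual recursion operator \cite{Gerdjikov}. Its eigenvectors are $\Xi=X/(\lambda-\lambda_0)$ with $\cB(\lambda_0)X=\epsilon X$, that is, exactly the squared solutions. If there are $4r$ distinct eigenvalues $\lambda_0$, these form a basis.

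Let $D=(2\pi\ii)^{-1}\oint\Phi^\parallel\dd\lambda$. We integrate the off-diagonal part of $\Phi_x=[A,\Phi]$ and the diagonal part of the entire function $\ii[B,\Phi]-\epsilon\Phi$ around the contour. With the same cancellation as in the Schur complement, we obtain
\begin{equation}
\Lambda w=\frac{\ii}{2}\bigl(Jw_x-[P,D]\bigr),\qquad \epsilon D=[P_x,w]-[P,w_x]. \label{Lambda}
\end{equation}
So $\Lambda$ acts here as a differential operator. If $P$ and $w$ are bounded, their equations bound $P_{xx}$ and $w_{xx}$, and hence $P_x$ and $w_x$. The bounded solutions thus form a $\Lambda$-invariant subspace, which contains an eigenvector if it is nonzero. By Eq.~(\ref{Lambda}), a squared solution $D+Jw$ is nonzero and bounded if and only if $w$ is. \qed

\head{Stability of periodic states}
We call a stationary state \emph{periodic} if
\begin{equation}
P(x+L)=\Omega P(x)\Omega^{-1}
\end{equation}
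for some $L>0$ and a constant block diagonal unitary matrix $\Omega$ with $\Omega\g\Omega^{-1}=\g$. This allows phase winding and spin rotation. We call the state \emph{stable} if Eq.~(\ref{stat}) has no nonzero bounded solution with $\im\epsilon\ne0$. Let $\cT(\lambda)$ be the operator on $\g$ of conjugation by the monodromy matrix $\Omega^{-1}T(L,\lambda)$. Let $\nu(\lambda)$ be the number of its eigenvalues of modulus one, counted with multiplicity.

\medskip\noindent\textbf{Theorem 3.} \textit{A periodic state is stable if and only if $\nu(\lambda)$ is constant in the half-plane $\im\lambda>0$.}

\medskip
The criterion involves only the spatial Lax equation. Its scalar prototype is the relation between real Lax spectrum and stability \cite{UD,DU}. For $N>2$ the Lax spectrum is no longer the relevant set, as was observed for plane waves in Ref.~\cite{DLS}. The main point of the proof is that a band of non-real $\lambda$ can never carry only real energies.

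\medskip\noindent\textit{Proof.} The operators $\cB(\lambda)$ and $\cT(\lambda)$ commute. Let $\mathcal{C}$ be the set of $(\lambda,\epsilon,\rho)$ such that they have a common eigenvector with eigenvalues $\epsilon$ and $\rho$, respectively. Bounded squared solutions with given $\lambda$ and $\epsilon$ form a $\cT$-invariant space. By Theorem 2, instability therefore means that $\mathcal{C}$ has a point with $|\rho|=1$ and $\im\epsilon\ne0$.

Outside a closed discrete set of exceptional $\lambda$, the eigenvalues and spectral projections of both operators are locally analytic \cite{Kato}. Hence $\mathcal{C}$ consists of finitely many local branches $(\epsilon(\lambda),\rho(\lambda))$. They continue along any path avoiding that set, and have Puiseux expansions at the exceptional points. The function $\epsilon(\lambda)$ is algebraic. We will repeatedly use that an algebraic function is constant if all its determinations are bounded. We need three properties of $\mathcal{C}$.

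(a) \textit{Reflection.} Put $\sigma=J$ for $\kappa=1$ and $\sigma=1$ for $\kappa=-1$. Then $\sigma A(\lambda)^\dagger\sigma=-A(\bar\lambda)$, and the same holds for $B$. With respect to the nondegenerate Hermitian form $\operatorname{tr}(\sigma X^\dagger\sigma X')$ on $\g$, the adjoints of $\cB(\lambda)$ and $\cT(\lambda)$ are $\cB(\bar\lambda)$ and $\cT(\bar\lambda)^{-1}$. So $\mathcal{C}$ is invariant under $(\lambda,\epsilon,\rho)\mapsto(\bar\lambda,\bar\epsilon,1/\bar\rho)$.

(b) \textit{Asymptotics.} By uniqueness, $E$ has the same periodicity as $P$. For $|\im\lambda|\ge\eta$, conjugation by $S(0)$ therefore turns $B(0)$ and the monodromy into the block diagonal matrices $\hat B$ and $\Omega^{-1}\ee^{-\ii\lambda LJ}Z(L,0)$. Their adjoint actions preserve the three eigenspaces of $\ad J$ in $gl(N)$. Consequently, each point of $\mathcal{C}$ with $|\im\lambda|\ge\eta$ has a \emph{type} $s\in\{0,\pm1\}$ such that
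\begin{align}
\epsilon&=s(4\lambda^2-\mu)+\beta/\lambda+O(\lambda^{-2}),\label{as1}\\
\log|\rho|&=2sL\im\lambda+O(1).\label{as2}
\end{align}
Here $\beta$ is an eigenvalue of $\frac{\ii}{2}\ad[P,P_x]$ at $x=0$. This operator is Hermitian for both signs of $\kappa$. This justifies the error term in Eq.~(\ref{as1}) and shows that \emph{$\beta$ is real}. Since $\epsilon(\lambda)$ is algebraic, Eq.~(\ref{as1}) extends to all directions of $\lambda\to\infty$. In the strip $|\im\lambda|\le\eta$, $\cT$ and $\cT^{-1}$ are bounded.

(c) \textit{Trivial branches.} If $\rho$ is constant on a branch, all its continuations have type $0$ as $\im\lambda\to\infty$. All determinations of $\epsilon$ then vanish at infinity, and $\epsilon\equiv0$. Conversely, if $\epsilon$ is constant, all continuations have type $0$ for large $\lambda$. The symmetric functions of the determinations of $\rho$ are then bounded entire functions, and $\rho$ is constant. We call such branches trivial. They contribute a constant to $\nu$. On a nontrivial branch, the set $|\rho|=1$ is a union of arcs. Hence $\nu$ is nonconstant for $\im\lambda>0$ exactly when some nontrivial branch has an arc with $|\rho|=1$ and $\im\lambda>0$.

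Suppose first that $\nu$ is constant but the state is unstable. The unstable point lies on a nontrivial branch, and therefore on an arc with $|\rho|=1$ and $\im\epsilon\ne0$. By (a) and (c), $\lambda$ is real on this arc. On a subinterval free of exceptional points, consider the reflected branch
\[
\tilde\epsilon(\lambda)=\overline{\epsilon(\bar\lambda)},\qquad\tilde\rho(\lambda)=1/\overline{\rho(\bar\lambda)}.
\]
We have $\tilde\rho=\rho$ on the interval, and hence along every continuation. By Eq.~(\ref{as2}), the two branches always reach $\im\lambda=\infty$ with the same type. By Eq.~(\ref{as1}), every determination of $\epsilon-\tilde\epsilon$ vanishes at infinity. It is also locally bounded, so it is zero. Thus $\epsilon$ is real on the interval, a contradiction.

Suppose next that $\nu$ is nonconstant but the state is stable. Then some nontrivial branch has an arc with $\im\lambda>0$, $|\rho|=1$ and real $\epsilon$. On a subarc we can use $\epsilon$ as the variable and write the branch as $(\lambda(\epsilon),\epsilon,\rho(\epsilon))$. By (a), $(\tilde\lambda(\epsilon),\epsilon,\rho(\epsilon))$ also lies in $\mathcal{C}$, where $\tilde\lambda(\epsilon)=\overline{\lambda(\bar\epsilon)}$. We claim that the algebraic function
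\begin{equation}
u(\epsilon)=\epsilon\,\bigl[\lambda(\epsilon)-\tilde\lambda(\epsilon)\bigr]
\end{equation}
is a real constant. This is a contradiction, since $u=2\ii\epsilon\im\lambda$ on the arc.

Near any finite $\epsilon\ne0$, the roots of $\Delta$ are bounded, because its leading coefficient does not vanish. As $\epsilon\to0$, a large root must have type $0$, so $\epsilon\lambda$ is bounded by Eq.~(\ref{as1}). Thus $u$ is bounded for bounded $\epsilon$.

Every determination of $u$ at infinity is reached along a path which avoids $0$, the branch points of the roots of $\Delta$, and the countably many $\epsilon$ lying over exceptional $\lambda$. Along such a path the two points of $\mathcal{C}$ keep a common $\rho$. We let the path end in a ray on which $\alpha=\arg\sqrt\epsilon$ is not a multiple of $\pi/4$. By Eq.~(\ref{as1}), there is $a\in\{0,1,2,3\}$ such that $\lambda\sim\ii^a\sqrt\epsilon/2$ and $s=(-1)^a$. By Eq.~(\ref{as2}),
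\[
\frac{\log|\rho|}{L|\epsilon|^{1/2}}\longrightarrow\ \sin\alpha,\ \ -\cos\alpha,\ \ -\sin\alpha,\ \ \cos\alpha\qquad\text{for }a=0,1,2,3 .
\]
These four numbers are distinct. Hence $\lambda$ and $\tilde\lambda$ have the same $a$. Subtracting Eq.~(\ref{as1}) for the two points gives
\[
4s(\lambda^2-\tilde\lambda^2)=\frac{\tilde\beta-\beta+o(1)}{\lambda},\qquad\text{so that}\qquad u\to\frac{\tilde\beta-\beta}{2}\in\mathbb{R}.
\]
All determinations of $u$ are therefore bounded, and $u$ is a real constant. \qed

\medskip
For $\g=gl(N)$ the criterion has a simple form. Let $\ee^{L\chi_1}\ge\dots\ge\ee^{L\chi_N}$ be the moduli of the eigenvalues of the monodromy matrix. Then $\nu$ counts the pairs $(j,k)$ with $\chi_j=\chi_k$, and
\begin{equation}
\text{the state is stable}\iff\text{every }\chi_j(\lambda)\text{ is harmonic for }\im\lambda>0. \label{harm}
\end{equation}
Indeed, if $\nu$ is constant, continuity keeps each group of equal $\chi_j$ together and separated from the others. The sum over a group is $L^{-1}\log|\det|$ of the monodromy on an analytic spectral subspace, and so is harmonic. Conversely, a harmonic function $\chi_j-\chi_{j+1}\ge0$ is either positive everywhere or identically zero.

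\medskip\noindent\textbf{Corollary.} \textit{(A) For $\kappa=-1$ and any $\g$, in particular for any spin $n$, every nonzero periodic state is unstable. (B) Let $\kappa=1$, $\g=gl(N)$ and $p<q$. If a periodic state is stable, there is a constant vector $g_0\ne0$ with $Q(x)g_0\equiv0$.}

\medskip
For $p=1$ we can remove the common null space of the $Q(x)$ and apply (B) to what remains. Thus a periodic state of the repulsive vector equation is unstable unless it is a scalar function times a constant vector.

\medskip\noindent\textit{Proof.} (A) Assume stability, and let $\chi=L^{-1}\sum\log|\rho|$, summed over the eigenvalues of $\cT$ with $|\rho|>1$. By Theorem 3, $\chi$ is harmonic for $\im\lambda>0$. It vanishes on the real axis, where $\cT$ is unitary. As $\im\lambda\to\infty$, the spectral projections of $\cT$ for the three types tend to the projections onto $\g_s$, because $S\to1$. So $r$ eigenvalues have type $1$, and $\chi-2r\im\lambda$ is bounded. Hence $\chi=2r\im\lambda$.

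Fix $\lambda$ with $\im\lambda>0$. Let $\mathcal{V}(x)\subset\g$ be the spectral subspace for $|\rho|>1$, transported by conjugation with $T(x)$, and let $\Pi(x)$ be the orthogonal projection onto it. The Hermitian part of $\ad A$ is $(\im\lambda)\ad J$, so Liouville's volume formula gives
\[
\chi=\frac{\im\lambda}{L}\int_0^L\operatorname{tr}(\Pi\ad J)\,\dd x\le2r\im\lambda .
\]
Equality forces $\g_1\subset\mathcal{V}(x)$ and $\mathcal{V}(x)\perp\g_{-1}$ for all $x$. The operator $\partial_x-\ad A$ preserves sections of $\mathcal{V}$. Apply it twice to a constant element of $\g_1$ with upper right block $X$. The lower left block of the result is $-2Q^\dagger XQ^\dagger$, and it must vanish. Choosing $X=Q(x_0)$ at $x=x_0$ gives $Q(x_0)=0$ for every $x_0$.

(B) For real $\lambda$ the monodromy preserves a Hermitian form of signature $(p,q)$. Its expanding and contracting subspaces are isotropic, so each has dimension at most $p$. Since $p<q$, we have $\chi_{p+1}=0$ on the real axis. The function $\chi_{p+1}+\im\lambda$ is harmonic for $\im\lambda>0$ by Eq.~(\ref{harm}), and bounded by the block form of the monodromy in (b). Hence it vanishes. Take a Floquet solution $(f,g)^T$ of the spatial Lax equation with exponent $-\im\lambda<0$. The function $m=\ee^{2x\im\lambda}(|g|^2-|f|^2)$ is $L$-periodic, while
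\[
m_x=-4(\im\lambda)\,\ee^{2x\im\lambda}|f|^2 .
\]
Thus $f\equiv0$, and the Lax equation gives $g=\ee^{\ii\lambda x}g_0$ with $Qg_0=0$. \qed

\head{Example}
Consider the repulsive spin-$n$ BEC in which only $\psi_1$ and $\psi_{-1}$ are nonzero. Equation (\ref{map}) becomes $Q=-\phi_1\tau_1+\phi_2\tau_1^\dagger$ with $\phi_{1,2}=2^{(1-n)/2}\psi_{\pm1}$, and each $\phi_j$ obeys the scalar equation. We take any two stationary solutions with $\phi_j(x+L)=\ee^{\ii\theta_j}\phi_j(x)$, that is, two dark soliton lattices or plane waves.

Let $\pm\ell_j(\lambda)$, with $\ell_j\ge0$, be the two exponents of the scalar Lax equation for $\phi_j$. By Floquet theory for the self-adjoint Dirac operator, $\ell_j$ is continuous and subharmonic, vanishes exactly on the Lax spectrum $\Sigma_j\subset\mathbb{R}$, and is harmonic elsewhere. Also $\ell_j-|\im\lambda|$ is bounded. The spectrum is explicit \cite{BDN}: $\Sigma_j$ is the closure of the set of real $\lambda$ where the $x$-independent quartic
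\begin{equation}
\det B_j=\bigl(2\lambda^2-\tfrac\mu2\bigr)^2+4\lambda\im(\bar\phi_j\phi_{j,x})-|\phi_{j,x}|^2-\mu|\phi_j|^2+|\phi_j|^4 \label{quartic}
\end{equation}
is positive. We show that, for every $n\ge1$,
\begin{equation}
\text{the state is stable}\iff\Sigma_1\subset\Sigma_2\ \text{ or }\ \Sigma_2\subset\Sigma_1. \label{nest}
\end{equation}

Substituting $(U,V)=(-u\tau_1,-v\tau_1^\dagger)$, $(u\tau_1^\dagger,v\tau_1)$ and $(u\gamma_a,v\gamma_a)$ with $a\ne1,2$ splits Eq.~(\ref{stat}) into the systems
\begin{equation}
\begin{split}
\epsilon u&=-u_{xx}-\mu u+2(|\phi_j|^2+|\phi_k|^2)u-2\phi_j\phi_kv,\\
\epsilon v&=v_{xx}+\mu v-2(|\phi_j|^2+|\phi_k|^2)v+2\bar\phi_j\bar\phi_ku
\end{split}\label{jk}
\end{equation}
with $(j,k)=(1,1)$, $(2,2)$ and $(1,2)$, respectively. The same systems govern $(U_{jk},V_{jk})$ in the full $2\times2$ MNLSE with $Q=\operatorname{diag}(\phi_1,\phi_2)$, whose exponents are $\pm\ell_1$ and $\pm\ell_2$. By Eq.~(\ref{harm}), stability means that $\ell_1-\ell_2$ does not change sign for $\im\lambda>0$. If $\ell_1\ge\ell_2$ there, continuity gives $\Sigma_1\subset\Sigma_2$. Conversely, if $\Sigma_1\subset\Sigma_2$, then $\ell_1-\ell_2$ is bounded, zero on $\Sigma_1$, and superharmonic outside $\Sigma_1$. It is therefore nonnegative by the Phragm\'en-Lindel\"of principle. Exchanging the indices completes the proof of Eq.~(\ref{nest}).

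Two cases are immediate. First, take lattices without current,
\[
\phi_j=b_jm_j\operatorname{sn}\bigl(b_j(x-x_j),m_j\bigr),\qquad b_j^2(1+m_j^2)=\mu,
\]
with elliptic moduli $0<m_j<1$ and commensurate periods. The two quartics (\ref{quartic}) differ by a constant, so the state is stable for all such moduli and all shifts $x_j$.

Second, take counterflowing plane waves $\phi_j=a_j\ee^{\ii k_jx}$ with $a_j>0$ and $k_j^2+2a_j^2=\mu$. The gap of $\Sigma_j$ is $|\lambda+k_j/2|<a_j$, and Eq.~(\ref{nest}) becomes $|k_1-k_2|\le2|a_1-a_2|$. This can be checked independently. Fourier transformation of the $(1,2)$ system (\ref{jk}), with relative wavenumber $\xi$, gives
\[
\bigl[\epsilon-(k_1+k_2)\xi\bigr]^2=\bigl[\xi^2+a_1^2+a_2^2-\tfrac14(k_1-k_2)^2\bigr]^2-4a_1^2a_2^2,
\]
and the right-hand side is nonnegative for all real $\xi$ under exactly this condition.

Theorem 3 concerns spectral stability, and its proof uses both periodicity and a chemical potential common to all components. It does not decide nonlinear stability, or the stability of quasi-periodic states and of states whose components have different chemical potentials. Theorem 1 applies to those backgrounds as well, provided that their derivatives are bounded.

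\end{document}
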